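\documentclass{amsart}

\usepackage{amssymb,tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\word}[1]{\mathbf{#1}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\gpd}{\mathrm{gpd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Nerve}{\mathrm{N}_\infty}
\newcommand{\Rezk}{\mathrm{N}^{\mathrm{R}}_\infty}
\newcommand{\ham}{\underline{\mathrm{hom}}_{\mathcal{L}^H(\R,\bW)}}
\newcommand{\xra}{\xrightarrow}
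\newcommand{\xla}{\xleftarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Hammocks and fractions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mazel-Gee's \textit{fundamental theorem of homotopical three-arrow calculi}, which says that in a relative $\infty$-category with such a calculus, the space of hammocks between two objects is equivalent to the space of three-arrow zigzags between them. We simply write down the inverse equivalence: pad a zigzag with two identities, remove its interior backward arrows, and compose its forward arrows. The only outside inputs are standard facts about comma $\infty$-categories and Grothendieck constructions.

As a second application of the method, we reprove Mazel-Gee's criterion for the Rezk nerve to be a (complete) Segal space, with no use of hammocks.
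\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Three arrows are (still) enough}

Dwyer--Kan \cite{DK} described the hom-spaces in the localization of a relative category by means of \textit{hammocks}, which are assembled from zigzags of all shapes. They showed that, given a homotopy calculus of fractions, the single shape
\[ x \xla{\approx} \bullet \to \bullet \xla{\approx} y \]
is enough. Low and Mazel-Gee \cite{LMG} isolated the half of this hypothesis that is needed and named it a \textit{homotopical three-arrow calculus}. Mazel-Gee then extended the result to relative $\infty$-categories \cite[Theorem 3.4]{MG}. Our purpose is to give a short proof of his theorem in its full generality.

\begin{thm*}[\ref{main}]
If a relative $\infty$-category $(\R,\bW)$ admits a homotopical three-arrow calculus, then for all $x,y\in\R$ the canonical map
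\[ \word{3}(x,y)^\gpd \to \left| \ham(x,y) \right| \]
from the space of three-arrow zigzags to the space of hammocks is an equivalence.
\end{thm*}

The target is a colimit indexed by words $\word{m}$ in a forward letter $\A$ and a backward letter $\B$, and $\word{3}=\B\A\B$. If $\word{m}$ has $n$ forward letters, there are natural maps of words
\[ \word{m} \xra{\ \text{pad}\ } \B\word{m}\B \xla{\ \text{insert}\ } \B\A^n\B \xra{\ \text{compose}\ } \B\A\B . \]
The calculus makes the middle map invertible on spaces of zigzags. The three maps therefore define a cocone, and this cocone is the inverse equivalence.

The same supporting lemmas lead to the other theorem announced in the introduction of \cite{MG}.

\begin{thm*}[\ref{rezk}]
If $(\R,\bW)$ admits a homotopical three-arrow calculus, then its Rezk nerve is a Segal space. If in addition $\bW$ has the two-out-of-three property, then this Segal space is complete exactly when $(\R,\bW)$ is saturated.
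\end{thm*}

\begin{rem}
The proof of the first theorem in \cite{MG} follows that of \cite[Proposition 6.2(i)]{DK}; see \cite[Remark 4.6]{LMG} for corrections to the latter. Ours is simpler in two ways.
\begin{itemize}
\item That proof compares three colimits, by way of a commutative square, a retraction, and a calculation with coends \cite[\S\S 3.3--3.4]{MG}. We form no auxiliary colimit over words, and use only the universal property of the given one. In particular, we need neither coends nor a cofinality argument.
\item That proof relies on an analysis of endpoint evaluation for both kinds of letter, and on a gluing formula with four cases \cite[\S 2.5]{MG}. We only ever cut a zigzag at a backward arrow, and only from one side. There the gluing is a comma $\infty$-category, and one short lemma suffices.
\end{itemize}
The second theorem is deduced in \cite{MG} from the first, together with the invariance of hammocks under weak equivalences and an adaptation of \cite{LMG}. Our proof of it uses none of these.
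\end{rem}

\begin{rem}
The closest recent work is that of Arakawa--Cnossen \cite{AC}. They identify the space of hammocks with the hom-space in $\R[\bW^{-1}]$ for every relative $\infty$-category, by computing the Segalification of the Rezk nerve. In \cite[\S 2]{AC} they also obtain formulas for left, right, and two-sided fractions. We use none of their results. We have been able to consult only their introduction and part of their first section, so we cannot offer a line-by-line comparison with their proof of those formulas, and there may be overlap with it.
\end{rem}

\subsection{Conventions}

We work model-independently with small $\infty$-categories. We write $\Sp$ for the $\infty$-category of spaces and $(-)^\gpd$ for groupoid completion. A functor is a \bit{Thomason equivalence} if it becomes an equivalence under $(-)^\gpd$. Throughout, $(\R,\bW)$ is a relative $\infty$-category: $\bW\subset\R$ is a subcategory containing all equivalences, whose morphisms are called weak equivalences.

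We use the following standard facts.
\begin{itemize}
\item[(F1)] A natural transformation between two functors induces a homotopy between their groupoid completions.
\item[(F2)] For functors $\D\to\bW\leftarrow\E$, consider the comma $\infty$-category
\[ \D\downarrow\E=\D\times_\bW\Fun([1],\bW)\times_\bW\E \]
of arrows from the image of an object of $\D$ to the image of an object of $\E$. Its projection to $\D$ is a cartesian fibration, and a morphism is cartesian exactly when its image in $\E$ is an equivalence. Dually, its projection to $\E$ is a cocartesian fibration, and a morphism is cocartesian exactly when its image in $\D$ is an equivalence. (This is \cite[Corollary 2.4.7.12]{HTT} and base change.)
\item[(F3)] For a cocartesian fibration $\E\to\D$, there is a natural equivalence $\E^\gpd\simeq\colim_{d\in\D}(\E_d)^\gpd$, and dually for cartesian fibrations. Hence a map of co/cartesian fibrations over $\D$ which is a Thomason equivalence on each fiber is a Thomason equivalence. (This is Thomason's theorem \cite{Thomason}; for $\infty$-categories it follows from \cite[Corollary 3.3.4.3]{HTT}, see \cite[\S 2.1]{MGGr}.)
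\end{itemize}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{section zigzags}, we recall the definitions of zigzags and hammocks, and prove two lemmas valid in any relative $\infty$-category.
\item In \S\ref{section calculi}, we prove the fundamental theorem.
\item In \S\ref{section rezk}, which is not needed for the fundamental theorem, we treat the Rezk nerve.
\end{itemize}

\subsection{Acknowledgments}

The theorems are due to the authors named above; only the proofs are offered here. The padded words $\B\word{m}\B$ and $\B\A^n\B$, and the plan of removing interior backward arrows one at a time, come from \cite{DK}, as rendered in \cite{MG}. Lemma \ref{double} and Lemma \ref{free}(1) are versions of \cite[Lemmas 3.10 and 3.11]{LMG}, with the same proofs. The device of inverting a map of colimits by exhibiting a cocone also appears in \cite[\S 1.2]{AC}. In \S\ref{section rezk}, the use of Quillen's Theorem B and the treatment of completeness follow \cite{LMG}, and the detour in Lemma \ref{transport} is the one used for hammocks in \cite[\S 4]{MG} and \cite[\S 1.2]{AC}.

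\section{Zigzags and hammocks}\label{section zigzags}

We recall the objects of study in \S\ref{subsection defs}, in notation suited to our argument. In \S\ref{subsection cut} we give two ways of recognizing Thomason equivalences between $\infty$-categories of zigzags.

\subsection{Words, zigzags, and hammocks}\label{subsection defs}

\begin{defn}
A \bit{word} is a finite, possibly empty, string in the letters $\A$ and $\B$. A \bit{map of words} $\word{m}\to\word{m}'$ is an order-preserving, letter-preserving function from the positions of $\word{m}$ to the positions of $\word{m}'$. We write $\J$ for the resulting category, and we call its injective maps \bit{insertions}. Concatenation of words, which is functorial, is denoted by juxtaposition.
\end{defn}

A word $\word{m}$ of length $k$ determines a relative poset with vertices $0,\ldots,k$, also denoted $\word{m}$. Its $i$th letter contributes an arrow $(i-1)\to i$ if it is $\A$, and a weak equivalence $(i-1)\leftarrow i$ if it is $\B$. A map of words $\word{m}\to\word{m}'$ determines a relative functor in the opposite direction, which lays each letter of $\word{m}'$ across its preimage. These are exactly the relative functors that preserve the numerical order of the vertices and both endpoints. So $\J$ is the category $\mathcal{Z}^{op}$ of \cite{MG}, where $\B$ is written $\bW^{-1}$.

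\begin{defn}
Let $\Fun(\word{m},\R)^\bW$ be the $\infty$-category of relative functors $\word{m}\to\R$ and natural weak equivalences. Evaluation at the first and last vertices gives functors $s,t:\Fun(\word{m},\R)^\bW\to\bW$. For $\infty$-categories $\C$ and $\D$ over $\bW$, we use $s$ and $t$ to form the $\infty$-category of \bit{zigzags}
\[ \word{m}(\C,\D)=\C\times_\bW\Fun(\word{m},\R)^\bW\times_\bW\D . \]
As an argument of $\word{m}$, an object $x\in\R$ stands for $\pt\xra{x}\bW$, and a dash stands for $\id_\bW$. We regard $\word{m}(-,\D)$ as lying over $\bW$ via $s$, and $\word{m}(\C,-)$ as lying over $\bW$ via $t$.
\end{defn}

Thus $\word{m}(x,y)$ is the $\infty$-category of zigzags of shape $\word{m}$ from $x$ to $y$. It is covariant in $\word{m}\in\J$: a map of words composes the arrows in each of its fibers, an empty fiber giving an identity.

\begin{defn}
The \bit{hammock simplicial space} from $x$ to $y$ is
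\[ \ham(x,y)=\colim_{\word{m}\in\J}\Nerve(\word{m}(x,y))\in s\Sp , \]
where $\Nerve$ takes an $\infty$-category to its complete Segal space.
\end{defn}

Geometric realization preserves colimits, and $|\Nerve(-)|\simeq(-)^\gpd$ since both are left adjoint to the inclusion of spaces into $\infty$-categories. Hence
\begin{equation}\label{hammock}
\left|\ham(x,y)\right|\simeq\colim_{\word{m}\in\J}\word{m}(x,y)^\gpd .
\end{equation}

\subsection{Cutting and merging}\label{subsection cut}

The poset $\word{m}$ is freely generated by its letters, even as an $\infty$-category: its nerve is a string of simplices joined at vertices, and spine inclusions are inner anodyne. A zigzag of shape $\word{uv}$ is therefore a pair of zigzags with a common endpoint. Moreover, $\B(-,-)\simeq\Fun([1],\bW)$. This gives equivalences
\begin{gather}
[\word{uv}](\C,\D)\simeq\word{u}(\C,-)\times_\bW\word{v}(-,\D)\simeq\word{u}(\C,\word{v}(-,\D)), \label{glue}\\
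[\word{u}\B](\C,\D)\simeq\D\downarrow\word{u}(\C,-), \qquad [\B\word{u}](\C,\D)\simeq\word{u}(-,\D)\downarrow\C, \label{comma}
\end{gather}
natural in the words $\word{u}$ and $\word{v}$.

\begin{lem}\label{cut}
Let $\word{u}\to\word{u}'$ be a map of words. If $[\word{u}\B](\C,z)\to[\word{u}'\B](\C,z)$ is a Thomason equivalence for all $z\in\R$, then so is $[\word{u}\B](\C,\D)\to[\word{u}'\B](\C,\D)$ for all $\D$ over $\bW$.
\end{lem}

\begin{proof}
By \eqref{comma} and (F2), the second functor is a map of cartesian fibrations over $\D$. On the fiber over an object with image $z\in\bW$, it is the first functor. Apply (F3).
\end{proof}

\begin{lem}\label{double}
Either insertion $\word{u}\B\word{v}\to\word{u}\B\B\word{v}$ of a second $\B$ induces a Thomason equivalence $[\word{u}\B\word{v}](x,y)\to[\word{u}\B\B\word{v}](x,y)$.
\end{lem}

\begin{proof}
Merging the two letters gives a retraction. The other composite is induced by the endomorphism of the relative poset $\word{u}\B\B\word{v}$ that moves the vertex between the two letters to one of its neighbors. That vertex is joined to each neighbor by a weak equivalence, so this endomorphism is joined to the identity by a natural weak equivalence fixing both endpoints. Precompose with it and apply (F1).
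\end{proof}

\section{Homotopical three-arrow calculi}\label{section calculi}

We state the fundamental theorem in \S\ref{subsection statement}. In \S\ref{subsection shorten} we use its hypothesis to shorten zigzags, and in \S\ref{subsection proof} we construct the inverse equivalence.

\subsection{The fundamental theorem}\label{subsection statement}

The following is \cite[Definition 3.1]{MG}.

\begin{defn}\label{calculus}
We say that $(\R,\bW)$ admits a \bit{homotopical three-arrow calculus} if, for all $x,y\in\R$ and $i,j\geq1$, inserting the middle $\B$ gives a Thomason equivalence
\[ [\B\A^{i+j}\B](x,y)\to[\B\A^i\B\A^j\B](x,y). \]
\end{defn}

\begin{thm}\label{main}
Suppose that $(\R,\bW)$ admits a homotopical three-arrow calculus, and write $\word{3}=\B\A\B$. For all $x,y\in\R$, the map into the colimit
\[ \Nerve(\word{3}(x,y))\to\ham(x,y) \]
is an equivalence after geometric realization.
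\end{thm}

\subsection{Supporting material: shortening zigzags}\label{subsection shorten}

For a word $\word{m}$ containing $n$ copies of $\A$, put
\[ F(\word{m})=\B\word{m}\B \qquad\text{and}\qquad G(\word{m})=\B\A^n\B . \]
Maps of words preserve letters, so $F$ and $G$ are endofunctors of $\J$. There are natural transformations
\begin{equation}\label{contraction}
\id_\J\xra{\ \varphi\ }F\xla{\ \psi\ }G\xra{\ \gamma\ }\const(\word{3}) .
\end{equation}
Here $\varphi$ inserts the two outer copies of $\B$, $\psi$ inserts the copies of $\B$ belonging to $\word{m}$, and $\gamma$ preserves the outer letters and sends every $\A$ to the middle letter of $\word{3}$.

\begin{lem}\label{shorten}
If $(\R,\bW)$ admits a homotopical three-arrow calculus, then $\psi_{\word{m}}$ induces a Thomason equivalence $G(\word{m})(x,y)\to F(\word{m})(x,y)$ for every word $\word{m}$ and all $x,y\in\R$.
\end{lem}

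\begin{proof}
Insert the copies of $\B$ belonging to $\word{m}$ one at a time, from right to left. Each step then inserts the second $\B$ of the resulting word, and so has the form
\[ \B\A^{i+j}\B\word{v}\to\B\A^i\B\A^j\B\word{v} \]
for some $i,j\geq0$ and some word $\word{v}$. By \eqref{glue} and Lemma \ref{cut}, with $\C=x$ and $\D=\word{v}(-,y)$, it is enough that
\[ [\B\A^{i+j}\B](x,z)\to[\B\A^i\B\A^j\B](x,z) \]
be a Thomason equivalence for every $z$. This is the hypothesis if $i,j\geq1$, and it is Lemma \ref{double} otherwise.
\end{proof}

\subsection{The proof of Theorem \ref{main}}\label{subsection proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $X:\J\to\Sp$ by $X(\word{m})=\word{m}(x,y)^\gpd$, and let $\iota:X\to\const(H)$ be its colimit cocone. By \eqref{hammock}, we must show that $\iota_{\word{3}}:X(\word{3})\to H$ is an equivalence.

By Lemma \ref{shorten}, $X\psi$ is an equivalence in $\Fun(\J,\Sp)$. So \eqref{contraction} yields a cocone
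\[ X\xra{\ X\varphi\ }XF\xra{\ (X\psi)^{-1}\ }XG\xra{\ X\gamma\ }\const(X(\word{3})), \]
and hence a map $r:H\to X(\word{3})$. We check that $r$ is inverse to $\iota_{\word{3}}$.

\begin{enumerate}
\item The composite $r\circ\iota_{\word{3}}$ is the component of this cocone at $\word{3}$. Now $\gamma_{\word{3}}$ is the identity, while the maps $\varphi_{\word{3}},\psi_{\word{3}}:\B\A\B\to\B\B\A\B\B$ have a common retraction $\mu$, which merges each pair $\B\B$. Thus $X(\psi_{\word{3}})^{-1}\simeq X(\mu)$, and
\[ r\circ\iota_{\word{3}}\simeq X(\mu)\circ X(\varphi_{\word{3}})\simeq\id . \]

\item For an endofunctor $P$ of $\J$, let $\iota P:XP\to\const(H)$ be the restriction of $\iota$ along $P$. For any natural transformation $\theta:P\to Q$, the naturality of $\iota$ gives $\iota Q\circ X\theta\simeq\iota P$ in $\Fun(\J,\Sp)$. Taking $\theta$ to be $\gamma$, $\psi$, and $\varphi$ in turn, we find that $\iota_{\word{3}}\circ r$ corresponds to the cocone
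\begin{align*}
\const(\iota_{\word{3}})\circ X\gamma\circ(X\psi)^{-1}\circ X\varphi
&\simeq\iota G\circ(X\psi)^{-1}\circ X\varphi\\
&\simeq\iota F\circ X\varphi\\
&\simeq\iota .
\end{align*}
By the universal property of the colimit, $\iota_{\word{3}}\circ r\simeq\id_H$. \qedhere
\end{enumerate}
\end{proof}

\begin{rem}
The source $x$ never varies in this argument. To obtain the conclusion for a given $x$ and all $y$, it therefore suffices to assume the condition of Definition \ref{calculus} for that $x$ alone.
\end{rem}

\section{From fractions to complete Segal spaces, without hammocks}\label{section rezk}

We now apply the same methods to the Rezk nerve. The statement is in \S\ref{subsection rezk statement}, three preliminary lemmas are in \S\ref{subsection free}, and the proof is in \S\ref{subsection rezk proof}.

\subsection{The criterion}\label{subsection rezk statement}

The \bit{Rezk nerve} of $(\R,\bW)$ is the simplicial space with
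\[ \Rezk(\R,\bW)_n=\left(\Fun([n],\R)^\bW\right)^\gpd=\A^n(-,-)^\gpd . \]
We call $(\R,\bW)$ \bit{saturated} if every morphism of $\R$ that becomes an equivalence in the $\infty$-categorical localization $\R[\bW^{-1}]$ lies in $\bW$. The following is \cite[Theorem 5.1]{MG}.

\begin{thm}\label{rezk}
Let $(\R,\bW)$ admit a homotopical three-arrow calculus.
\begin{enumerate}
\item The Rezk nerve $\Rezk(\R,\bW)$ is a Segal space.
\item If $\bW$ has the two-out-of-three property, then this Segal space is complete exactly when $(\R,\bW)$ is saturated.
\end{enumerate}
\end{thm}

\subsection{Supporting material: free endpoints}\label{subsection free}

We first recall a form of Quillen's Theorem B \cite{Quillen}.

\begin{lem}\label{thmB}
Let $\E\to\D$ be a cocartesian fibration whose transport functors are Thomason equivalences. Then $(-)^\gpd$ preserves its pullback along any functor $\D'\to\D$.
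\end{lem}

\begin{proof}
By (F3), the map $\E^\gpd\to\D^\gpd$ is the colimit of the maps $(\E_d)^\gpd\to\pt$. By hypothesis these form a cartesian natural transformation, so by descent \cite[Theorem 6.1.3.9]{HTT} the fiber of this map over $d$ is $(\E_d)^\gpd$. The same applies to the pullback to $\D'$. The square of groupoid completions therefore induces equivalences on all fibers.
\end{proof}

\begin{lem}\label{free}
The following insertions are Thomason equivalences:
\begin{enumerate}
\item $\word{m}(\C,-)\to[\word{m}\B](\C,-)$ and $\word{m}(-,\D)\to[\B\word{m}](-,\D)$, for any word $\word{m}$;
\item $[\B\A^n](x,-)\to[\B\A^{n-1}\B\A](x,-)$ and $\A^n(-,-)\to[\A^{n-1}\B\A](-,-)$, for $n\geq2$, provided that $(\R,\bW)$ admits a homotopical three-arrow calculus.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), forgetting the new arrow gives a retraction. The other composite moves the free endpoint to its neighbor along a weak equivalence, so we conclude as in Lemma \ref{double}.

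For (2), the calculus and Lemma \ref{cut} show that
\[ [\B\A^n\B](x,-)\to[\B\A^{n-1}\B\A\B](x,-) \]
is a Thomason equivalence. Removing the final $\B$ by (1) gives the first claim. By \eqref{comma} and (F2), the functors of the first claim are the fibers of a map of cocartesian fibrations
\[ [\B\A^n](-,-)\to[\B\A^{n-1}\B\A](-,-) \]
over $\bW$, which is then a Thomason equivalence by (F3). Removing the initial $\B$ by (1) gives the second claim.
\end{proof}

By \eqref{comma} and (F2), the functor $s:[\B\word{m}](-,-)\to\bW$ is a cocartesian fibration, naturally in $\word{m}\in\J$. Its transport $w_!$ along a weak equivalence $w:x\to x'$ composes the first arrow of a zigzag with $w$.

\begin{lem}\label{transport}
If $(\R,\bW)$ admits a homotopical three-arrow calculus, then $w_!:[\B\A](x,-)\to[\B\A](x',-)$ is a Thomason equivalence for every $w:x\to x'$ in $\bW$.
\end{lem}

\begin{proof}
Define $P_{\word{m}}:\bW\to\Sp$ by $P_{\word{m}}(x)=[\B\word{m}](x,-)^\gpd$. Lemma \ref{free}(2) and composition give a natural transformation
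\[ \rho:P_{\A\B\A}\xla{\ \sim\ }P_{\A\A}\to P_\A . \]
Let $\delta:P_\A\to P_{\A\B\A}$ be induced by including $\A$ as the last letter of $\A\B\A$. This inclusion factors through a section of $\A\A\to\A$, so $\rho\delta\simeq\id$. Let $\beta:P_\A(x')\to P_{\A\B\A}(x)$ be induced by the functor
\[ (x'\leftarrow a\to z)\longmapsto(x=x\xra{w}x'\leftarrow a\to z). \]

We claim that $\beta w_!\simeq\delta_x$ and $w_!\beta\simeq\delta_{x'}$. For a zigzag $x\xla{v}a\to z$, there is a natural weak equivalence
\[ (x\xla{v}a=a=a\to z)\longrightarrow(x=x\xra{w}x'\xla{wv}a\to z) \]
with components $(\id,v,wv,\id,\id)$. For a zigzag $x'\xla{v}a\to z$, there are natural weak equivalences
\begin{align*}
(x'\xla{w}x\xra{w}x'\xla{v}a\to z)&\longrightarrow(x'=x'=x'\xla{v}a\to z)\\
&\longleftarrow(x'\xla{v}a=a=a\to z)
\end{align*}
with components $(\id,w,\id,\id,\id)$ and $(\id,v,v,\id,\id)$. These are coherently natural in the given zigzag, because they are obtained from the diagrams $z\leftarrow a\to x\to x'$ and $x\to x'\leftarrow a\to z$, respectively, by restriction along maps of posets. The claim follows by (F1).

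Consequently $\rho_x\beta$ is inverse to $w_!:P_\A(x)\to P_\A(x')$, since
\[ \rho_x\beta w_!\simeq\rho_x\delta_x\simeq\id \qquad\text{and}\qquad w_!\rho_x\beta\simeq\rho_{x'}w_!\beta\simeq\rho_{x'}\delta_{x'}\simeq\id . \qedhere \]
\end{proof}

\subsection{The proof of Theorem \ref{rezk}}\label{subsection rezk proof}

\begin{proof}[Proof of Theorem \ref{rezk}]
Write $N=\Rezk(\R,\bW)$.

(1) For $n\geq2$, inserting $\B$ gives a map from the left square below to the right one:
\[
\begin{tikzcd}[column sep=small]
{\A^n(-,-)} \arrow{r} \arrow{d} & {\A(-,-)} \arrow{d}{s} \\
{\A^{n-1}(-,-)} \arrow{r}[swap]{t} & \bW
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=small]
{[\A^{n-1}\B\A](-,-)} \arrow{r} \arrow{d} & {[\B\A](-,-)} \arrow{d}{s} \\
{\A^{n-1}(-,-)} \arrow{r}[swap]{t} & \bW .
\end{tikzcd}
\]
This map is the identity on the bottom row, and a Thomason equivalence at both upper corners by Lemma \ref{free}. The right square is a pullback by \eqref{glue}, and it remains one after groupoid completion by Lemmas \ref{thmB} and \ref{transport}. Hence $N_n\to N_{n-1}\times_{N_0}N_1$ is an equivalence for all $n\geq2$, which is the Segal condition.

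(2) Recall from \cite[\S\S 5--6]{Rezk} that the morphisms of $N$ that are invertible in its homotopy category $\ho(N)$ form a union of components of $N_1$. Completeness means that the degeneracy $N_0\to N_1$ is an equivalence onto this union.

By two-out-of-three, no morphism of $\A(-,-)$ joins a weak equivalence to an arrow outside $\bW$. So the full subcategory $\Fun([1],\bW)\subset\A(-,-)$ is a coproduct summand. The diagonal $\bW\to\Fun([1],\bW)$ has an adjoint, so it is a Thomason equivalence by (F1). Thus $N_0\to N_1$ is an equivalence onto the components represented by weak equivalences, and these components contain no other morphisms of $\R$. Every component of $N_1$ is represented by a morphism of $\R$. Therefore $N$ is complete exactly when every morphism of $\R$ that is invertible in $\ho(N)$ lies in $\bW$.

It remains to see that a morphism of $\R$ is invertible in $\ho(N)$ if and only if it is invertible in $\R[\bW^{-1}]$. Natural equivalences are natural weak equivalences, and localization turns the latter back into natural equivalences. So the nerve of the localization functor factors through maps of Segal spaces
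\[ \Nerve(\R)\to N\to\Nerve(\R[\bW^{-1}]) . \]
The second map gives the ``only if'' direction. The first gives a functor $\R\to\ho(N)$, which inverts $\bW$ because each weak equivalence lies in the component of an identity. This functor therefore factors through $\R[\bW^{-1}]$, which gives the ``if'' direction.
\end{proof}

\end{document}
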